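\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\FA}{F_{\mathrm A}}
\newcommand{\FE}{F_{\mathrm E}}
\newcommand{\QA}{Q_{\mathrm A}}
\newcommand{\QE}{Q_{\mathrm E}}
\DeclareMathOperator{\area}{Area}
\numberwithin{equation}{section}

\begin{document}

\title[Transmission eigenvalues of disjoint circles]{The sharp bound for the first Steklov transmission eigenvalue of disjoint circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin and Noutchegueme showed that, among rotationally symmetric metrics on the sphere with $N$ marked parallels, the first normalised Steklov transmission eigenvalue is maximised by a stack of catenoids with two flat caps. We remove the symmetry assumption from both the curve and the metric. For every $N$, the same stack is the unique maximiser among all unions of $N$ disjoint round circles, nested or not, with arbitrary densities. We also find the exact rate at which the maximum tends to $8\pi$, and show that the bound fails if the circles may cross.
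\end{abstract}
\maketitle

\section{Introduction}

\subsection{Steklov transmission eigenvalues}
Let $\Gamma$ be a curve in the round sphere $\Sp$, with opposite unit normals $n_1,n_2$, and let $\rho>0$ be a density on $\Gamma$. The Steklov transmission problem, studied by Karpukhin and Noutchegueme in~\cite{KN}, asks for continuous functions $u$ such that
\[
\Delta u=0\ \text{ in }\Sp\setminus\Gamma,\qquad \bd_{n_1}u+\bd_{n_2}u=\tau\rho u\ \text{ on }\Gamma .
\]
Choosing $\rho$ is equivalent to choosing a metric conformal to the round one. As in~\cite{Kokarev}, we replace $\rho\,ds$ by any finite non-zero measure $\mu$ on $\Gamma$ without atoms, and define the first eigenvalue and its normalisation by
\begin{equation}\label{eq:tau}
\tau_1(\mu)=\inf_{\int u\,d\mu=0}\frac{\int_{\Sp}|du|^2}{\int_\Gamma u^2\,d\mu},\qquad \bar\tau_1(\mu)=\tau_1(\mu)\,\mu(\Gamma).
\end{equation}
The infimum is over Lipschitz functions with non-zero denominator. The quantity $\bar\tau_1$ is invariant under M\"obius transformations, among which we include those reversing orientation.

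Hersch's argument~\cite{Hersch} gives $\bar\tau_1\le 8\pi$. By~\cite[Theorem 1.8]{KN}, this cannot be improved by fixing the topology of $\Gamma$. To get a maximiser, the authors of~\cite{KN} consider the supremum $T_1(N)$ of $\bar\tau_1$ over unions of $N$ parallels with rotationally invariant densities.

Their answer involves the balanced configurations of Kapouleas and Zou~\cite{KZ}. For each $N$ there is, up to rotation, a unique surface of revolution $\mC(N)\subset\B^3$ made of two flat disks and $N-1$ catenoidal annuli, joined along $N$ circles of $\Sp$ at which the two adjacent pieces make equal angles with $\Sp$; see~\cite[Appendix B]{KN}. The surface $\mC(1)$ is the doubled equatorial disk. Let $\Phi_N\colon\Sp\to\mC(N)$ be an equivariant, piecewise conformal parametrisation, let $\Gamma_N$ be the preimage of the $N$ circles, and put
\[
\mu_N=\langle\bd_{n_1}\Phi_N+\bd_{n_2}\Phi_N,\Phi_N\rangle\,ds\quad\text{on }\Gamma_N .
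\]

\begin{theorem}[{\cite[Theorem 1.10]{KN}}]\label{thm:KN}
One has $T_1(N)=\bar\tau_1(\mu_N)=2\area(\mC(N))$, and the rotationally symmetric maximiser is unique up to the natural equivalences. The sequence $T_1(N)$ increases strictly to $8\pi$.
\end{theorem}

For example, $T_1(1)=4\pi$, and Chen and Osting~\cite{CO} compute $T_1(2)\approx19.659$ and $T_1(3)\approx22.229$.

\subsection{Removing the symmetry}
For the Steklov problem on the annulus, Fraser and Schoen first identified the critical catenoid as the rotationally symmetric maximiser~\cite{FS0}, and later showed that it maximises among all metrics~\cite{FS}. Our main result takes the corresponding step for the transmission problem, for all $N$.

\begin{theorem}\label{thm:main}
Let $N\ge1$, let $\Gamma\subset\Sp$ be a union of $N$ pairwise disjoint round circles, and let $\mu$ be a finite non-zero measure on $\Gamma$ without atoms. Then
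\[
\bar\tau_1(\mu)\le T_1(N)=2\area(\mC(N)).
\]
Equality holds if and only if a M\"obius transformation takes $\Gamma$ to $\Gamma_N$ and $\mu$ to a multiple of $\mu_N$.
\end{theorem}

The circles need not be parallel or nested. In particular, the metric found in~\cite{KN} is the maximiser in its whole conformal class. The case $N=1$ is Weinstock's inequality~\cite{Weinstock}, as observed in~\cite{KN}. We know of no earlier sharp bound without symmetry for $N\ge2$. Higher eigenvalues are not considered here.

\subsection{Many circles}
As recalled above, roundness cannot be dropped from Theorem~\ref{thm:main}. The next result gives the rate of convergence in Theorem~\ref{thm:KN}, and shows that disjointness cannot be dropped either.

\begin{theorem}\label{thm:asymp}
Let $I=\int_0^\pi\sin^{1/3}\phi\,d\phi$.
\begin{enumerate}
\item One has $N^2(8\pi-T_1(N))\to\frac{2\pi}{3}I^3\approx36.27$ as $N\to\infty$.
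\item There are measures $\nu_N$ without atoms, carried by $N$ great circles through two antipodal points, such that
\[
\limsup_{N\to\infty} N^2(8\pi-\bar\tau_1(\nu_N))\le\tfrac{8\pi^3}{9}\approx27.56 .
\]
Hence $\bar\tau_1(\nu_N)>T_1(N)$ for large $N$.
\end{enumerate}
\end{theorem}

For comparison, the optimal deficit in the Steklov problem in genus zero with $N$ boundary components has order $N^{-1}\log N$~\cite{KS}.

\subsection{Plan of the paper}
In~\cite{KN} a maximiser is shown to exist and is then identified through its criticality conditions. We construct test maps instead, using Hersch's centre of mass method, and obtain a new proof of the extremal property in Theorem~\ref{thm:KN} along the way.

Section~\ref{sec:prel} introduces a functional $\mF$ which depends only on the areas of the components of $\Sp\setminus\Gamma$ and on their adjacency tree. In Section~\ref{sec:test} we bound $\bar\tau_1$ by values of $2\pi\mF$. The main point is that two arbitrary disjoint circles span an explicit annulus whose area is at most that of a given surface of revolution spanning parallel circles of the same radii. A fixed point argument then matches the conformal moduli. In Section~\ref{sec:max} we show that $\mF$ is maximised only by the data of $\mC(N)$, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:asymp} is proved in Section~\ref{sec:asymp}.

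Writing catenaries as radial graphs solving a first order equation, and comparing its solutions, are ideas taken from~\cite[Section 2]{KZ}. On components with three or more boundary circles we use functions of the distance to those circles, in the spirit of P\'olya~\cite{Polya}.

\section{Preliminaries and initial results}\label{sec:prel}

\subsection{Collars}
The \emph{size} of a subset of $\Sp$ is its area divided by $2\pi$. A cap of angular radius $\phi$ has size $y=1-\cos\phi\in[0,2]$, and its boundary has radius $L(y)=\sqrt{y(2-y)}=\sin\phi$. We use $y$ and $\phi$ interchangeably, so that $dy=L\,d\phi$.

For $\sigma\ge0$ set
\[
\FE(\sigma)=2-\sigma^2,\qquad
\FA(\sigma)=\begin{cases}2\sqrt{1-\sigma^2},&\sigma^2\le0.84,\\ 2.9-2.5\sigma^2,&\sigma^2\ge0.84.\end{cases}
\]
These correspond to the energy and to the area of radial graphs. The modification of $\FA$ for large $\sigma$ only serves to avoid vertical tangents. Both functions are $C^1$, decreasing and strictly concave, and equal $2-\sigma^2+o(\sigma^2)$ near $0$. Moreover,
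\begin{equation}\label{eq:F}
2-2.5\sigma^2\le\FA\le\FE,\qquad \FA(\sigma)\ge2\sqrt{1-\sigma^2}\quad(\sigma\le1).
\end{equation}

Let $F$ be either of them. A \emph{collar} $(c,x)$, where $0<c<x<2$, is the zone $\{c\le y\le x\}$ together with the solution of
\begin{equation}\label{eq:q}
-\frac{dq}{dy}=F(\sigma),\qquad \sigma=\frac{q}{L},\qquad q(x)=0 .
\end{equation}
The solution exists on $(0,x]$ and satisfies $0<q\le2(x-y)$ for $y<x$. Equivalently,
\begin{equation}\label{eq:sigma}
-\frac{d\sigma}{d\phi}=F(\sigma)+\sigma\cot\phi .
\end{equation}
The \emph{flux}, \emph{slope} and \emph{depth} of the collar are
\[
Q(c,x)=q(c),\qquad s=\sigma(c),\qquad H(c,x)=\int_c^x|F'(\sigma)|\,\frac{dy}{L}.
\]
We write $\QA$ or $\QE$ to specify $F$. By the comparison principle for~\eqref{eq:q}, $\QA\le\QE$, and the flux does not decrease if $L$ is replaced by a larger function.

\begin{lemma}\label{lem:collar}
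For either choice of $F$ the following hold.
\begin{enumerate}
\item One has $\bd_cQ=-F(s)$ and $\bd_xQ=2e^{-H}$. Both $s$ and $H$ are strictly increasing in $x$ and strictly decreasing in $c$.
\item $Q$ extends continuously to $\{0\le c\le x\le2\}$, with $Q(0,x)=Q(x,x)=0$. For $0<x\le2$ one has $Q(x-\eps,x)=2\eps+o(\eps)$.
\item If two collars satisfy $c\le\tilde c$ and $H\ge\tilde H$, then $s\ge\tilde s$, with equality only if the collars coincide. In particular, if $H=\tilde H$ and $x\le\tilde x$, then $s\ge\tilde s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formulas follow from~\eqref{eq:q} and its linearisation. They show that $q$, and hence $s$ and $H$, increase with $x$. Clearly $H$ decreases with $c$. The right side $G$ of~\eqref{eq:sigma} equals $2$ at $y=x$, and at a zero of $G$ we would have $-dG/d\phi=\sigma/\sin^2\phi>0$. So $G$ stays positive as $\phi$ decreases, and $s$ decreases with $c$.

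(2) The function $Q$ is $2$-Lipschitz in $x$ and at most $2(x-c)$, so only continuity at $c=0$ needs proof. If $Q(c,x)\ge\eps$, then $q\ge\eps/2$ on $[c,c+\eps/4]$. Therefore
\[
4\ge\int_c^x(2-F(\sigma))\,dy\ge\int_c^x\frac{q^2}{2y}\,dy\ge\frac{\eps^2}8\log\Big(1+\frac\eps{4c}\Big),
\]
which is impossible for small $c$. The last claim holds because $\sigma\le2(x-y)/L\to0$ as $y\to x$.

(3) By (1) we may assume $H=\tilde H$ and $c<\tilde c$, so that $x<\tilde x$. Parametrise both collars by $h=H(y,x)\in[0,H]$. By (1), $\phi(h)<\tilde\phi(h)$ for all $h$. By~\eqref{eq:sigma}, the function $\kappa=2-F(\sigma)$ satisfies
\[
\frac{d}{dh}(e^h\kappa)=e^h(2+\sigma\cot\phi),\qquad\kappa(0)=0 .
\]
Both $\sigma$ and $\tilde\sigma$ are asymptotic to $\sqrt{2h}$ as $h\to0$, so $\kappa>\tilde\kappa$ for small $h>0$. At a first positive $h$ with $\kappa=\tilde\kappa$, the equation would give $d\kappa/dh>d\tilde\kappa/dh$, which is absurd. Thus $s>\tilde s$. For the last assertion, note that $H=\tilde H$ and $x\le\tilde x$ imply $c\le\tilde c$.
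\end{proof}

To a collar we associate the \emph{profile}
\[
R(y)=\exp\tfrac12\big(H(y,x)-H(c,x)\big).
\]
It decreases from $1$ at $y=c$ to $e^{-H/2}$ at $y=x$, and $|dR/d\phi|=\frac12R|F'(\sigma)|$. Differentiating $R^2q$, we find
\begin{equation}\label{eq:flux}
\int_c^xR^2\big(F(\sigma)+\sigma|F'(\sigma)|\big)\,dy=Q(c,x).
\end{equation}

\subsection{Weighted trees}
Let $c_1,\dots,c_j\ge0$ have sum at most $2$. Put $V(c_1)=c_1(2-c_1)$ if $j=1$. For $j\ge2$ put
\begin{equation}\label{eq:V}
V(c_1,\dots,c_j)=\max\Big\{\sum_iQ(c_i,x_i):\ x_i\ge c_i,\ \sum_ix_i=2\Big\},
\end{equation}
where $Q=\QA$ if $j=2$ and $Q=\QE$ if $j\ge3$. The function $V$ is continuous.

Suppose that $j\ge2$, that all $c_i$ are positive, and that $\sum c_i<2$. By Lemma~\ref{lem:collar}(1), $Q$ is strictly concave in $x$, and $\bd_xQ=2$ only at $x=c$. Hence the maximiser in~\eqref{eq:V} is unique, depends continuously on the $c_i$, and consists of collars $(c_i,x_i)$ \emph{of equal depth}. We call them the optimal collars.

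Now let $\mT$ be a tree with $N$ edges and with vertex weights $m_v\ge0$ of total sum $2$. For an edge $e$ at $v$, let $c_{v,e}$ be the weight of the component of $\mT\setminus e$ not containing $v$. Define
\[
\mF(\mT,m)=\sum_vV\big((c_{v,e})_{e\ni v}\big),\qquad M_N=\max_{\mT,m}\mF(\mT,m).
\]
A leaf of weight $z$ contributes $z(2-z)$.

A union of $N$ disjoint circles determines such a tree. Its vertices are the complementary components, weighted by size, and its edges are the circles. The numbers $c_{v,e}$ are then the sizes of the caps complementary to the component $v$.

\section{Construction of test maps}\label{sec:test}

In this section we prove the following.

\begin{proposition}\label{prop:test}
Let $\Gamma,\mu$ be as in Theorem~\ref{thm:main}, and let $\mT$ be the tree of $\Gamma$. There are positive weights $m$ on $\mT$ and a Lipschitz map $\Phi\colon\Sp\to\R^3$ such that
\[
|\Phi|=1\text{ on }\Gamma,\qquad\int\Phi\,d\mu=0,\qquad\int_{\Sp}|d\Phi|^2\le2\pi\mF(\mT,m).
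\]
In particular, $\bar\tau_1(\mu)\le2\pi M_N$.
\end{proposition}

\subsection{Annuli}
Let $c,c'>0$ and $c+c'<2$, and let $(c,x)$, $(c',2-x)$ be the optimal collars. Place them around opposite poles. Since their depths agree, their profiles join to a $C^1$ function $R$ on $[c,2-c']$. It equals $1$ at the endpoints and is smaller than $1$ in between. Let $\gamma=\gamma_{c,c'}$ be the curve $(a,b)=R(\sin\phi,\cos\phi)$ in the half-disk $\{a>0,\ a^2+b^2\le1\}$.

By concavity and~\eqref{eq:F}, the function $F=\FA$ satisfies
\[
F(\sigma)+\sigma|F'(\sigma)|\ge\max_{0\le t\le1}\big(2\sqrt{1-t^2}+t|F'(\sigma)|\big)=\sqrt{4+F'(\sigma)^2},
\]
with equality when $\sigma^2\le0.84$. Thus~\eqref{eq:flux} gives
\begin{equation}\label{eq:area}
2\int_\gamma a\sqrt{da^2+db^2}=\int_c^{2-c'}R^2\sqrt{4+F'(\sigma)^2}\,dy\le V(c,c').
\end{equation}

The \emph{modulus} of an annulus is the number $\beta$ for which it is conformal to $[0,\beta]\times\Sbb^1$, where $\Sbb^1=\R/2\pi\mathbb Z$.

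\begin{lemma}\label{lem:annulus}
Let $\Omega\subset\Sp$ be an annulus bounded by two disjoint circles, with complementary caps of sizes $c,c'$, and let $\iota\colon[0,\beta]\times\Sbb^1\to\overline\Omega$ be a conformal diffeomorphism. There are a number $\ell=\ell(\Omega)$ and a conformal $C^1$ map $X\colon[0,\ell]\times\Sbb^1\to\R^3$ with the following properties.
\begin{enumerate}
\item $X(0,\cdot)=\iota(0,\cdot)$ and $X(\ell,\cdot)=\iota(\beta,\cdot)$.
\item $\int|dX|^2\le2\pi V(c,c')$. The inequality is strict unless the two circles are parallel, in which case $X$ parametrises the surface of revolution of $\gamma_{c,c'}$.
\item $\ell(\Omega)\ge\beta$, and $\ell(\Omega)$ depends continuously on the two circles. It tends to $0$ if $c+c'\to2$ with $c,c'$ bounded away from $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_\pm\in\Sp$ be the limit points of the pencil containing the two circles. These are the points sent to $0$ and $\infty$ by a M\"obius coordinate in which $\Omega$ is a concentric annulus.

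Suppose first that $P_\pm$ are not antipodal. Let $S\subset\R^3$ be the circle through $P_\pm$ orthogonal to $\Sp$, let $r$ be its radius, and put $k=1/r$. The origin lies in the plane of $S$, at distance $\sqrt{1+r^2}$ from its centre. We use toroidal coordinates $(\eta,\theta,\psi)$ about $S$. Here $\psi$ is the angle around the axis of $S$, normalised to vanish at the origin. The distance from that axis is $\lambda\sinh\eta$ and the height above the plane of $S$ is $\lambda\sin\theta$, where $\lambda=r/(\cosh\eta-\cos\theta)$. The Euclidean metric is
\[
\lambda^2(d\theta^2+g_k),\qquad g_k=d\eta^2+\sinh^2\!\eta\,d\psi^2 .
\]
For $|\psi|<\pi/2$ set
\[
a=r/\sinh\eta,\qquad b=\sqrt{1+r^2}\,\sin\psi .
\]
The $\theta$-circle with coordinates $(a,b)$ has radius $a$, and its centre is at distance $\sqrt{a^2+r^2}$ from the axis of $S$. Its plane is at signed distance $b$ from the origin. That plane meets $\Sp$ in a circle of radius $\sqrt{1-b^2}$, whose centre lies in the plane of $S$ at distance $\sqrt{1-b^2+r^2}$ from the axis. Hence the $\theta$-circles with $(a,b)=(\sin\phi,\cos\phi)$ lie on $\Sp$, bound caps of angular radius $\phi$, and form the pencil with limit points $P_\pm$. With a suitable sign of $\psi$, the endpoints of $\gamma=\gamma_{c,c'}$ therefore correspond to the two components of $\bd\Omega$.

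A change of variables, together with the identity
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{(\cosh\eta-\cos\theta)^2}=\frac{\cosh\eta}{\sinh^3\eta},
\]
gives
\begin{equation}\label{eq:gk}
g_k=\frac1{a^2}\Big(\frac{da^2}{1+k^2a^2}+\frac{db^2}{1+k^2(1-b^2)}\Big),\qquad
\frac1{2\pi}\int_0^{2\pi}\lambda^2d\theta=a^2\sqrt{1+k^2a^2}.
\end{equation}
If $P_\pm$ are antipodal, that is, if the circles are parallel, we use cylindrical coordinates $(a,b,\theta)$ instead. Then~\eqref{eq:gk} holds with $k=0$ and $\lambda=a$. In both cases $k$ is the cotangent of half the spherical distance between $P_+$ and $P_-$.

Parametrise $\gamma$ by $g_k$-arclength $t\in[0,\ell]$, and let $X(t,\theta)$ be the point with coordinates $(\gamma(t),\theta)$. This map is conformal. The same construction applied to the arc of $\{a^2+b^2=1\}$ with the same endpoints gives a conformal parametrisation of $\overline\Omega$. It agrees with $\iota$ up to an isometry of the cylinder, which we absorb into $X$. This proves (1), and shows that the arc has $g_k$-length $\beta$.

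Along $\gamma$ we have $1-b^2\ge a^2$. So~\eqref{eq:gk} and~\eqref{eq:area} give
\[
\int|dX|^2=4\pi\int_0^\ell a^2\sqrt{1+k^2a^2}\,dt\le4\pi\int_\gamma a\sqrt{da^2+db^2}\le2\pi V(c,c').
\]
If $k>0$ the first inequality is strict, since $1-b^2>a^2$ in the interior of $\gamma$ and $b$ is not constant. This proves (2).

The metric $g_k$ is hyperbolic and the arc is one of its geodesics. Indeed, the arc has equation $\tanh\eta\cos\psi=r/\sqrt{1+r^2}$ if $k>0$, and is a semicircle in the half-plane model if $k=0$. Hence $\ell\ge\beta$. Continuity follows from that of $k$ and $\gamma_{c,c'}$. Finally, $g_k\le g_0$, so $\ell\le\int\sqrt{1+F'(\sigma)^2/4}\;d\phi/\sin\phi$. This gives the last claim.
\end{proof}

\subsection{The other components}

\begin{lemma}\label{lem:other}
Let $\Omega\subset\Sp$ be the complement of $j\neq2$ disjoint closed caps of sizes $c_1,\dots,c_j$. There is a Lipschitz map $Y\colon\overline\Omega\to\R^3$, equal to the identity on $\bd\Omega$, with $\int_\Omega|dY|^2\le2\pi V(c_1,\dots,c_j)$. If $j=1$, then $Y$ is a conformal map onto a flat disk.
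\end{lemma}

\begin{proof}
If $j=1$, project stereographically from the centre of the removed cap onto the plane of $\bd\Omega$. The integral is then $2\pi L(c_1)^2$.

If $j\ge3$, attach the optimal collar $(c_i,x_i)$ to the $i$-th cap. These collars may overlap each other and the other caps. Let $R_i$ be their profiles, extended beyond the collars by the common value $R_0=e^{-H/2}$. Put $u=\max_iR_i$ and $Y(p)=u(p)p$. Then $u=1$ on $\bd\Omega$, and almost everywhere
\[
|dY|^2-2R_0^2=|du|^2+2u^2-2R_0^2\le\sum_i\big(|dR_i|^2+2R_i^2-2R_0^2\big),
\]
because each summand is non-negative. The $i$-th summand vanishes beyond the $i$-th collar. On that collar,
\[
|dR_i|^2+2R_i^2=R_i^2(2+\sigma^2)=R_i^2\big(\FE+\sigma|\FE'|\big).
\]
The size of $\Omega$ is $\sum(x_i-c_i)$, so the terms with $R_0$ cancel after integration. Now apply~\eqref{eq:flux}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}
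We use Hersch's lemma in the following form~\cite{Hersch,GNP,Laugesen}. For a finite non-zero measure on $\Sp$ without atoms, there is a unique $p$ in the open unit ball such that the standard M\"obius transformation $G_p$, which sends $0$ to $p$, moves the centre of mass of the measure to the origin. The point $p$ depends continuously on the measure in the weak-$*$ topology.

Let $\Omega_v$ be the components of $\Sp\setminus\Gamma$, and choose a disk among them as the root. For each annulus $\Omega_v$, take a M\"obius coordinate $\zeta$ in which $\Omega_v=\{e^{-\alpha_v}<|\zeta|<1\}$ and the root lies in $\{|\zeta|>1\}$. For $\beta_v\in[0,\alpha_v]$ define $S_v\colon\Sp\to\Sp$ by
\[
S_v(\zeta)=\begin{cases}\zeta,&|\zeta|\ge1,\\ \zeta\,|\zeta|^{\beta_v/\alpha_v-1},&e^{-\alpha_v}\le|\zeta|\le1,\\ e^{\alpha_v-\beta_v}\zeta,&|\zeta|\le e^{-\alpha_v}.\end{cases}
\]
Let $f_\beta$ be the composition of all the $S_v$, those farthest from the root being applied first. Its restriction to each circle of $\Gamma$, and to each non-annular component, is a M\"obius transformation. Its restriction to an annulus $\Omega_v$ is $S_v$ followed by a M\"obius transformation.

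The measure $(f_\beta)_*\mu$ has no atoms and depends continuously on $\beta$ in the closed box $\prod[0,\alpha_v]$. By Hersch's lemma, the maps $\Psi_\beta=G_{p(\beta)}\circ f_\beta$ depend continuously on $\beta$ and satisfy $\int\Psi_\beta\,d\mu=0$. By compactness, the radii of the image circles are bounded away from $0$.

If all $\beta_v>0$, then $\Psi_\beta$ is a homeomorphism, and $\Psi_\beta(\Omega_v)$ is an annulus of modulus $\beta_v$ bounded by circles. Put $\ell_v(\beta)=\ell(\Psi_\beta(\Omega_v))$. By Lemma~\ref{lem:annulus}(3), $\ell_v$ is continuous and $\ell_v\ge\alpha_v$ when $\beta_v=\alpha_v$. The two boundary circles of $\Psi_\beta(\Omega_v)$ coincide when $\beta_v=0$. So the same lemma gives $\eps>0$ such that $\ell_v<\alpha_v$ whenever $\beta_v=\eps$. The Poincar\'e--Miranda theorem on $\prod[\eps,\alpha_v]$ now yields $\beta$ with
\[
\ell_v(\beta)=\alpha_v\quad\text{for every annulus }\Omega_v .
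\]
If there are no annuli, nothing has to be chosen. Write $\Psi=\Psi_\beta$, and let $m_v$ be the size of $\Psi(\Omega_v)$.

On a non-annular component define $\Phi=Y\circ\Psi$, with $Y$ given by Lemma~\ref{lem:other} for $\Psi(\Omega_v)$. On an annulus $\Omega_v\cong[0,\alpha_v]\times\Sbb^1$ we have $\Psi(t,\theta)=\iota(t\beta_v/\alpha_v,\theta)$ with $\iota$ conformal, and we take for $\Phi$ the map $X$ of Lemma~\ref{lem:annulus}. This is possible because $\ell_v=\alpha_v$.

All the pieces equal $\Psi$ on $\Gamma$. Thus $\Phi$ is Lipschitz, $|\Phi|=1$ on $\Gamma$, and $\int\Phi\,d\mu=0$. The two lemmas and the conformal invariance of the Dirichlet integral give the energy bound. Testing~\eqref{eq:tau} with the three components of $\Phi$ gives $\bar\tau_1(\mu)\le\int|d\Phi|^2$. \qed

\section{Maximisers of $\mF$}\label{sec:max}

Throughout this section $\mF(\mT,m)=M_N$. For $N=1$ we have $\mF=2m_v(2-m_v)$, so both weights equal $1$ and $M_1=2$. Until Section~\ref{sec:proof} we assume $N\ge2$.

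\subsection{Criticality conditions}

\begin{lemma}\label{lem:pos}
All weights $m_v$ are positive.
\end{lemma}

\begin{proof}
Otherwise there is an edge $e=vw$ with $m_v=0<m_w$. Move a small weight $\eps$ from $w$ to $v$. This lowers $c_{v,e}$ and raises $c_{w,e}$ by $\eps$, and changes no other $c$. The contribution of $v$ was zero, and by Lemma~\ref{lem:collar}(2) it becomes at least $2\eps+o(\eps)$. It suffices to show that the contribution of $w$ drops by at most $(2-\delta)\eps$ for some $\delta>0$.

For a leaf this is clear. Otherwise take a maximiser $(x_{e'})_{e'\ni w}$ in~\eqref{eq:V} at $w$. If $x_e>c_{w,e}$, keep it. If $x_e=c_{w,e}$, raise $x_e$ by $\eps$ and lower by $\eps$ some $x_{e'}>c_{w,e'}$. By Lemma~\ref{lem:collar}(1), the rate of loss is $F(s)<2$ in the first case and $2e^{-H}<2$ in the second. If the collar concerned has $c=0$, there is no loss. If it has $x=2$, the same bounds follow by passing to the limit.
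\end{proof}

At every vertex $v$ of degree at least two we thus have optimal collars $(c_{v,e},x_{v,e})$ of equal depth, with slopes $s_{v,e}$. Put $\kappa_{v,e}=2-F(s_{v,e})$, using the function $F$ of that vertex. At a leaf put $\kappa_{v,e}=2m_v$. Moving weight across an edge $e=vw$ while keeping the $x$'s fixed, we get from Lemma~\ref{lem:collar}(1)
\begin{equation}\label{eq:crit}
\kappa_{v,e}=\kappa_{w,e}=:\kappa_e .
\end{equation}
By Lemma~\ref{lem:collar}(3),
\begin{equation}\label{eq:mono}
x_{v,e}\le x_{v,e'}\quad\Longrightarrow\quad\kappa_e\ge\kappa_{e'} .
\end{equation}
Finally, let a leaf have weight $z<1$, and let $(z,x)$ be the collar on the other side of its edge. By~\eqref{eq:crit} and~\eqref{eq:F}, its slope satisfies $F(s)=2(1-z)\le F(L(z))$, so $s\ge L(z)$. Therefore
\begin{equation}\label{eq:leaf}
z(2-z)\le Q(z,x)\le2(x-z),\qquad\text{and so}\qquad z\le2-\sqrt{4-2x}.
\end{equation}

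\subsection{Absence of branching}

\begin{proposition}\label{prop:path}
The tree $\mT$ is a path.
\end{proposition}

\begin{proof}
Suppose not. We shall move the smallest branch to a place where its circles are longer, and show that this increases $\mF$.

\emph{Step 1: the smallest branch.}
Among pairs $(v,e)$ with $\deg v\ge3$, choose $(v,e_3)$ minimising $x_{v,e}$. Let $e_1,e_2$ be two other edges at $v$. Denote the three collars by $(c_i,x_i)$, labelled so that $x_1\ge x_2\ge x_3$. Since $x_1+x_2+x_3\le2$, we have $x_2\le1$ and $x_3\le\frac23$.

If a vertex $v'$ lies beyond $e_3$ and the edge $e'\ni v'$ points away from $v$, then $x_{v',e'}<c_3<x_3$. By minimality, the branch beyond $e_3$ is a path. Let $w$ be its leaf and put $z=m_w$. By~\eqref{eq:mono}, $\kappa_e$ increases along the branch towards $w$, and $\kappa_{e_1},\kappa_{e_2}\le\kappa_{e_3}$. Since $\kappa=s^2$ at $v$, and since $\sigma\le s$ on any collar, we obtain
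\begin{equation}\label{eq:slopes}
\sigma^2\le2z\quad\text{on each of the three collars }(c_i,x_i).
\end{equation}
By~\eqref{eq:leaf}, $x_3\ge z(2-z/2)$ and $z\le2-\sqrt{4-2x_3}$. Writing $L_3=L(x_3)$, we deduce
\begin{equation}\label{eq:z}
L_3^2\ge\tfrac14z(4-z)(2-z)^2,\qquad z<0.368,\qquad z<0.268\ \text{ if }x_1>1 .
\end{equation}
The last bound uses that $x_1>1$ forces $x_3<\frac12$.

\emph{Step 2: the competitor.}
Detach $e_2$ from $v$, attach it to $w$, and move the weight $x_2-c_2$ from $v$ to $w$. This gives another weighted tree with $N$ edges. We bound its value of $\mF$ from below by choosing collars in~\eqref{eq:V}.

Measure sizes from the leaf $w$. In the old tree, the leaf occupies $[0,z]$, and the collars of the branch, ending with $(c_3,x_3)$, fill $[z,x_3]$. Translate all these intervals by $x_2$. The leaf interval becomes a new collar $(2-x_2-z,\,2-x_2)$ at $w$, and the second collar at $w$ is $(c_2,x_2)$. All other collars are kept. The $x$'s still sum to $2$ at every non-leaf vertex.

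Since $\QE\ge\QA$, we may use $\QA$ for the three collars of Step 1, whatever the new degree of $v$. Moreover $[x_2,x_2+x_3]\subset[x_2,2-x_2]$, so
\begin{equation}\label{eq:longer}
L(y+x_2)\ge L_3\ge L(y)\qquad(0\le y\le x_3).
\end{equation}
Hence the fluxes of the collars inside the branch do not decrease. It remains to examine the collars $(c_i,x_i)$ and the leaf.

\emph{Step 3: the third collar loses nothing.}
On the old collar we have $z\le y\le x_3\le\frac23$. So by~\eqref{eq:slopes},
\[
\sigma^2=\frac{\sigma q}{L}\le\frac{\sqrt{2z}}{L(z)}\cdot2(x_3-y)\le3(x_3-y).
\]
On the other hand,
\[
1-\frac{L^2}{L_3^2}=\frac{(x_3-y)(2-x_3-y)}{L_3^2}\ge\frac34(x_3-y).
\]
Thus $L^2/L_3^2\le1-\sigma^2/4$, and
\[
\FA(q/L_3)\ge2\sqrt{1-\sigma^2+\sigma^4/4}=\FE(\sigma).
\]
By~\eqref{eq:longer} and the comparison principle, the new flux is at least the old one.

\emph{Step 4: the gain at the leaf.}
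By~\eqref{eq:z}, $2z/L_3<1$. Comparing with the equation $q'=2\sqrt{1-q^2/L_3^2}$, we see that the new collar has flux at least
\[
L_3\sin(2z/L_3)\ge2z-\frac{4z^3}{3L_3^2}.
\]
The leaf contributed $2z-z^2$. By~\eqref{eq:z}, the gain is at least
\begin{equation}\label{eq:gain}
z^2\Big(1-\frac{16}{3(4-z)(2-z)^2}\Big)>0.448\,z^2 .
\end{equation}

\emph{Step 5: the loss in the first two collars.}
Let $i\in\{1,2\}$, and let $\sigma_{\mathrm A}\le\sigma_{\mathrm E}$ be the solutions of~\eqref{eq:sigma} on $(c_i,x_i)$ for $\FA$ and $\FE$. By~\eqref{eq:slopes} and~\eqref{eq:z}, $\sigma_{\mathrm A}^2\le2z<0.84$. Write $\sigma_{\mathrm A}=\sin\omega$, where $0\le\omega\le\omega_*:=\arcsin\sqrt{2z}$. Then
\begin{align*}
\QE-\QA&=\int\big(\FE(\sigma_{\mathrm E})-\FA(\sigma_{\mathrm A})\big)\,dy\le\int(\FE-\FA)(\sigma_{\mathrm A})\,dy\\
&=\int(1-\cos\omega)^2\,dy\le\frac14\int\omega^4\,d\phi ,
\end{align*}
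and~\eqref{eq:sigma} becomes
\begin{equation}\label{eq:omega}
-\frac{d\omega}{d\phi}=2+\tan\omega\cot\phi .
\end{equation}
The right side is at least $2$ for $\phi\le\pi/2$. For $\phi>\pi/2$ it is at least $1$, since $\omega$ starts below the solution $\pi-\phi$ of~\eqref{eq:omega} and cannot cross it. So the loss is at most $\omega_*^5/40$ if $x_i\le1$, and at most $\omega_*^5/20$ in general.

The ratio $\omega_*^5/z^2=4\omega_*^5/\sin^4\omega_*$ increases with $z$, so it suffices to evaluate it at the bounds in~\eqref{eq:z}. If $x_1\le1$, we use $\arcsin\sqrt{0.736}<1.032$, and the total loss is at most
\[
\frac{\omega_*^5}{20}\le\frac{1.032^5}{20\cdot0.368^2}\,z^2<0.433\,z^2 .
\]
If $x_1>1$, we use $\arcsin\sqrt{0.536}<0.822$, and the total loss is at most
\[
\frac{3\omega_*^5}{40}\le\frac{3\cdot0.822^5}{40\cdot0.268^2}\,z^2<0.392\,z^2 .
\]
In both cases the gain~\eqref{eq:gain} is larger. This contradicts the maximality of $(\mT,m)$.
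\end{proof}

\subsection{Maximising paths}
Number the edges of the path from $1$ to $N$, and let $c_1<\dots<c_N$ be the weights lying before them. The two collars at the $i$-th interior vertex are $(c_i,x_i)$ and $(2-c_{i+1},2-x_i)$, where $c_i<x_i<c_{i+1}$. All collars now use $\FA$, so by~\eqref{eq:crit} each edge has a well-defined slope $s_i$. Also,
\begin{equation}\label{eq:ends}
\kappa_1=2c_1,\qquad\kappa_N=2(2-c_N).
\end{equation}

\begin{proposition}\label{prop:stack}
The maximiser of $\mF$ is unique. The surfaces of revolution of the curves $\gamma_{c_i,2-c_{i+1}}$, together with two flat disks, form $\mC(N)$, and $2\pi M_N=2\area(\mC(N))$.
\end{proposition}

\begin{proof}
By~\eqref{eq:mono}, $s_i\ge s_{i+1}$ when $x_i\le1$, and $s_i\le s_{i+1}$ when $x_i\ge1$. The $x_i$ increase, so the largest slope occurs at an end edge whose collar $(z,x)$ has $x\le1$. There~\eqref{eq:leaf} gives $z\le2-\sqrt2$, and hence
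\[
\FA(s)=2(1-z)\ge2\sqrt2-2>0.8=\FA(\sqrt{0.84}).
\]
So $\sigma^2<0.84$ on all collars, and~\eqref{eq:area} is an equality.

Write $\sigma=\sin\omega$ on a collar. Then $d\log R/d\phi=-\tan\omega$ and~\eqref{eq:omega} holds. It follows that $R\sin\phi\,\sin(\phi+\omega)$ is constant, which is the first integral of the catenary equation. The two halves of $\gamma_{c_i,2-c_{i+1}}$ are tangent where they meet, so they lie on a single catenary.

Both catenoids at an interior circle meet $\Sp$ at the angle $\arcsin s_i$. At an end circle bounding a leaf of weight $z$, \eqref{eq:ends} gives $z<1$ and $s=L(z)$. So the catenoid and the flat disk also make equal angles with $\Sp$. The surface is therefore $\mC(N)$, and by~\eqref{eq:area} its area is $\pi M_N$.

Uniqueness follows by shooting, as in~\cite{KZ,KN}. The pair $(c_i,\kappa_i)$ determines $x_i$ and the depth $H_i$ at the $i$-th interior vertex, and these determine $(c_{i+1},\kappa_{i+1})$. Thus $c_1$ determines the whole path. Suppose that two maximisers satisfy $c_i<\tilde c_i$ and $\kappa_i<\tilde\kappa_i$. Lemma~\ref{lem:collar}(3) gives $H_i<\tilde H_i$. Lemma~\ref{lem:collar}(1) then gives $x_i<\tilde x_i$ and $c_{i+1}<\tilde c_{i+1}$. A second application of Lemma~\ref{lem:collar}(3) gives $\kappa_{i+1}<\tilde\kappa_{i+1}$. Hence $c_1<\tilde c_1$ would imply both $c_N<\tilde c_N$ and $\kappa_N<\tilde\kappa_N$, contrary to~\eqref{eq:ends}.
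\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Propositions~\ref{prop:test} and~\ref{prop:stack} give $\bar\tau_1(\mu)\le2\pi M_N=2\area(\mC(N))$. This also holds for $N=1$, where $M_1=2$.

That $\mu_N$ attains the bound is part of Theorem~\ref{thm:KN}, and can be seen directly as follows. In cylindrical coordinates, $\Phi_N=(a(t)e^{i\theta},b(t))$. By minimality and the angle condition, its components are eigenfunctions of $\mu_N$ with eigenvalue $1$. Since $a>0$, this is the lowest eigenvalue in the Fourier modes $\pm1$, and higher modes have larger eigenvalues. For $N\ge2$ the invariant mode is governed by a Jacobi matrix. The function $b$ is monotone, so it changes sign once, and by Sturm's theorem $1$ is the first positive eigenvalue of this mode. For $N=1$ this mode has no positive eigenvalue. Hence
\[
\bar\tau_1(\mu_N)=\int|d\Phi_N|^2=2\area(\mC(N))=T_1(N).
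\]

Conversely, suppose that $\bar\tau_1(\mu)=T_1(N)$, and let $\Phi$, $\Psi$, $m$ be as in the proof of Proposition~\ref{prop:test}. Then $(\mT,m)$ is the maximiser of $\mF$, and equality holds in Lemma~\ref{lem:annulus}(2) for every annulus. So consecutive circles of $\Psi(\Gamma)$ are parallel, and hence all of them are. After a rotation, $\Phi$ maps each component of $\Sp\setminus\Gamma$ conformally onto the corresponding piece of $\mC(N)$. Thus $\Phi=\Phi_N\circ G$, where $G$ is a homeomorphism of $\Sp$ which takes $\Gamma$ to $\Gamma_N$ and is conformal off $\Gamma$. By Morera's theorem, $G$ is a M\"obius transformation.

Finally, the non-zero components of $\Phi$ attain the infimum in~\eqref{eq:tau}. Therefore $\int\langle d\Phi,dZ\rangle=\tau_1(\mu)\int\langle\Phi,Z\rangle\,d\mu$ for every Lipschitz map $Z$. Taking $Z=\varphi\Phi$ with $\varphi$ arbitrary gives $\tau_1(\mu)\,G_*\mu=\mu_N$. \qed

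\section{Many circles}\label{sec:asymp}

\subsection{Proof of Theorem~\ref{thm:asymp}(1)}
Divide $\Sp$ by parallels into two caps and $2N-2$ zones, and regard the zones as collars of alternating orientation. Assign the deficit $d=z^2$ to a cap of size $z$, and the deficit
\[
d=2(x-c)-\QA(c,x)=\int_c^x\big(2-\FA(\sigma)\big)\,dy
\]
to a collar $(c,x)$. By Proposition~\ref{prop:path}, $4-M_N$ is the minimum of $\sum d$ over such divisions. We must show that $N^2(4-M_N)\to I^3/3$.

For each piece let $\xi=\int\sin^{1/3}\phi\,d\phi$, the integral being over that piece. Then $\sum\xi=I$. Suppose that $\sin\phi$ varies by a factor at most $K$ on a collar. From $\sigma\le2(x-y)/L$ and~\eqref{eq:F} we get $d\le C_K\xi^3$. If $K\to1$ and the angular width $\delta$ tends to $0$, then $\sigma=(2+o(1))t$ at angular distance $t$ from $\{y=x\}$. Hence, uniformly,
\begin{equation}\label{eq:thin}
d=\big(\tfrac43+o(1)\big)\delta^3\sin\phi=\big(\tfrac43+o(1)\big)\xi^3 .
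\end{equation}

Take all $\xi$ equal to $I/2N$. The caps have $d=O(\xi^3)$, and the $j$-th collar from the nearer pole has $K=1+O(1/j)$. So~\eqref{eq:thin} applies to all but $o(N)$ pieces, and each of the others has $d=O(N^{-3})$. This gives $4-M_N\le(1+o(1))I^3/(3N^2)$.

Now take optimal divisions. The deficit of a collar is continuous on $\{0\le c\le x\le2\}$ and positive for $c<x$. Since the total deficit tends to $0$, the widths of all pieces tend to $0$ uniformly. Apply~\eqref{eq:thin} and H\"older's inequality to the at most $2N$ collars contained in $\{\eps\le\phi\le\pi-\eps\}$. We obtain
\[
\liminf_{N\to\infty}N^2(4-M_N)\ge\frac13\Big(\int_\eps^{\pi-\eps}\sin^{1/3}\phi\,d\phi\Big)^3 .
\]
Letting $\eps\to0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:asymp}(2)}
Put $\delta=\pi/N$. The $2N$ meridians $\theta\in\delta\mathbb Z$ form $N$ great circles. Let $P$ be the $\delta$-periodic function equal to $(\theta-\delta/2)^2-\delta^2/12$ on $[0,\delta]$. It has mean zero. Put
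\[
f=1+P(\theta)\sin^2\phi ,
\]
so that $f=1+O(\delta^2)$ and $|df|=O(\delta)$. Off the meridians, $\operatorname{div}\nabla f=2+P\,(4-6\sin^2\phi)$. On each meridian, the two outward normal derivatives of $f$ add up to $2\delta\sin\phi$.

Let $\nu_N=2\delta f^{-1}\sin\phi\,d\phi$ on each meridian. There $f=1+\frac16\delta^2\sin^2\phi$, so the total mass is
\begin{equation}\label{eq:mass}
\nu_N(\Sp)=8\pi-\tfrac{8\pi}9\delta^2+O(\delta^4).
\end{equation}
For $u=f\varphi$, integration by parts gives
\begin{equation}\label{eq:ground}
\int|du|^2-\int u^2\,d\nu_N=\int\big(f^2|d\varphi|^2-W\varphi^2\big),
\end{equation}
where $W=f\operatorname{div}\nabla f$ off the meridians. The functions $\delta^{-2}(f^2-1)$ and $\delta^{-2}(W-2)$ are uniformly bounded and converge weakly to $0$.

Suppose that $\int_{\Sp}\varphi=0$. Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is linear and $\varphi_2$ consists of higher spherical harmonics. Then $\int(|d\varphi|^2-2\varphi^2)\ge\frac23\|d\varphi_2\|^2$. The linear functions form a finite-dimensional space, so by the weak convergence the right side of~\eqref{eq:ground} is at least
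\[
\big(\tfrac23-C\delta^2\big)\|d\varphi_2\|^2-C\delta^2\|d\varphi_1\|\,\|d\varphi_2\|-o(\delta^2)\|d\varphi_1\|^2\ge-o(\delta^2)\|d\varphi\|^2 .
\]
For large $N$, the Poincar\'e inequality gives $\|d\varphi\|\le2\|du\|$. Hence
\[
\int u^2\,d\nu_N\le(1+o(\delta^2))\int|du|^2\qquad\text{whenever }\int_{\Sp}u/f=0 .
\]
Any $u$ with $\int u\,d\nu_N=0$ can be brought into this subspace by adding a constant, which does not decrease $\int u^2\,d\nu_N$. Therefore $\tau_1(\nu_N)\ge1-o(\delta^2)$, and~\eqref{eq:mass} gives the claim. \qed

\end{document}
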